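\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\M}{M}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Totally $p$-adic algebraic integers of small height]
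{Split polynomials and totally $p$-adic algebraic integers of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a non-empty finite set of primes and
$c=\sum_{p\in S}\frac{\log p}{p-1}$. Bombieri and Zannier showed that the
limit inferior of the Weil height on the algebraic numbers that are totally
$p$-adic for all $p\in S$ lies, essentially, between $c/2$ and $c$. Fili
conjectured that for algebraic integers it equals $c$.

We prove that the limit inferior differs from $c/2$ by at most $4$, for
algebraic numbers and algebraic integers alike, and that the conjectured
equality fails for every $S$. Both results extend to arbitrary finite Galois
extensions of $\Q_p$. The proof uses split polynomials whose roots are evenly
distributed among residue classes, apart from a few classes that are left
empty on purpose.
\end{abstract}

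\maketitle

\section{Introduction}

Splitting conditions at finite primes leave room for only finitely many
algebraic numbers of very small Weil height $h$. To measure this effect, fix a
non-empty finite set $S$ of primes and, for each $p\in S$, a finite Galois
extension $L_p$ of $\Q_p$ with ramification index $e_p$ and residue field of
order $q_p$. Let $L$ be the field of all algebraic numbers whose minimal
polynomial splits over $L_p$ for every $p\in S$, and $\OL$ its ring of
integers. If $L_p=\Q_p$ throughout, these are the numbers that are
\emph{totally $p$-adic} for all $p\in S$. For $X\subseteq\Qb$ put
\[
  \lambda(X)=\inf\{H\in\R \mid h(\alpha)\le H
  \text{ for infinitely many }\alpha\in X\}.
\]
It is known that
\begin{equation}\label{eq:known}
  \frac12\sum_{p\in S}\frac{\log p}{e_p(q_p+1)}
  \le\lambda(L)\le\lambda(\OL)\le c,
  \qquad\text{where}\quad
  c=\sum_{p\in S}\frac{\log p}{e_p(q_p-1)}.
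\end{equation}
The lower bound is due to Bombieri and Zannier~\cite{BZ}, who also proved the
upper bound for $L_p=\Q_p$. Fili~\cite{Fi} derived the general upper bound
from Rumely's Fekete--Szeg\H{o} theorem with splitting conditions~\cite{Ru}.
For large $c$, the two ends of~\eqref{eq:known} differ by a factor of about
two, which raises the question of the true constant. Fili showed that
$\lambda(\OL)\ge c/2$ and conjectured that $\lambda(\OL)=c$.

In this paper, we close the gap in favour of the lower bound.
Theorem~\ref{thm:main} states that
\[
  \frac c2-1\le\lambda(L)\le\lambda(\OL)\le\frac c2+4
\]
for every choice of $S$ and of the fields $L_p$. With $5$ in place of $4$, the
algebraic integers can be taken to be totally real as well. By
Theorem~\ref{thm:strict}, moreover, $\lambda(\OL)<c$ in all cases, so that the
conjectured equality fails even when $c$ is small. We do not determine the
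exact value of $\lambda(\OL)$, and we have not optimized the additive
constants.

Earlier work has refined both ends of~\eqref{eq:known}. Fili and
Petsche~\cite{FP} used energy integrals to replace $1/(q_p+1)$ by
$q_p/(q_p^2-1)$ in the lower bound. Further constructions of small elements of
$L$ are due to Petsche and Stacy~\cite{PS} and to Checcoli and
Fehm~\cite{CF}. To our knowledge, no construction so far has lowered the
coefficient of $c$. For a single odd prime and $L_p=\Q_p$,
Pottmeyer~\cite{Po} proved $\lambda(L)\ge\log(p/2)/(p+1)$, so in that case it
is the upper bound that is asymptotically correct as $p\to\infty$.
Corollary~\ref{cor:two} shows that this changes as soon as there are two
primes. For general background we refer to the book of Bombieri and
Gubler~\cite{BG}.

Our local construction resembles one in the work of Frisch, Nakato and
Rissner~\cite{FNR} on absolutely irreducible integer-valued polynomials. They
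read off the valuation of a split polynomial from the distribution of its roots
among residue classes. For a \emph{balanced} root set, they equalize this
valuation on the \emph{poor} neighborhoods, which contain no root, and the
common value is that of the fixed divisor. We make a similar, approximate
calculation at all primes of $S$ at once, and we treat the position of the
classes without roots as a free parameter.

To see why this freedom matters, let $f\in\Z[x]$ be monic and irreducible of
large degree $n$, with roots evenly distributed in $\Z_p$ for each $p\in S$.
Then $f(0)$ has a divisor of size about $\exp(nc)$, and so the roots of $f$
have height at least about $c$. This obstruction disappears if the class of $0$
contains no roots for the larger primes of $S$. Other algebraic numbers cause
similar obstructions, however, and each class that is emptied crowds the roots
in the remaining ones. Our main observation is that all obstructions can be
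removed at a total cost that is bounded independently of $S$.

The proof is arranged as follows. We attach a potential to a union of residue
classes (Section~\ref{sec:potential}) and realize it by split polynomials
(Section~\ref{sec:balanced}). We then show that obstructions of the above kind
are the only ones (Theorem~\ref{thm:criterion}). The principle behind this step
is not new. It is a form of Zhang's arithmetic Nakai--Moishezon
theorem~\cite{Zh}, whose inductive scheme we follow, and a $p$-adic relative of
Smith's theorem on the distribution of conjugates~\cite{Sm}. We give a direct
proof. In Section~\ref{sec:poor} we choose the classes to be emptied, and in
Section~\ref{sec:main} we deduce the main results.

\section{Preliminaries}

\begin{convention}\label{conv}
The symbols $S$, $L_p$, $e_p$, $q_p$, $L$, $\OL$ and $c$ keep the meaning they
have in the introduction. We write $R_p$ for the valuation ring of $L_p$,
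$\mm_p$ for its maximal ideal and $\sigma_p$ for the Haar probability measure
on $R_p$. The valuation $v_p$ on $\Qb_p$ is normalized by $v_p(p)=1$, and
$z\in\Qb_p$ is \emph{integral} if $v_p(z)\ge0$. We drop the index $p$ when only
one prime is involved. A \emph{residue class} is a residue class of $R$ modulo
a power of $\mm$. Sums over $p$ run through $S$ unless stated otherwise.
\end{convention}

\subsection{Heights}

\begin{notation}
For a real polynomial $g$, let $\norm{g}$ and $\norm{g}_2$ be the $\ell^1$-norm
and the $\ell^2$-norm of its coefficient vector, and $\M(g)$ its Mahler
measure. Minimal polynomials are taken to be primitive elements of $\Z[x]$.
If $\alpha\in\Qb$ has minimal polynomial $Q$ of degree $d$, then
$h(\alpha)=d^{-1}\log\M(Q)$. For a real function $\varphi$ on $\Qb_p$ we write
\[
  \varphi[\alpha]=\frac1d\sum_{z\in\Qb_p,\;Q(z)=0}\varphi(z).
\]
\end{notation}

\begin{fact}\label{fact}
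We use the following classical estimates.
\begin{enumerate}
\item The norm $\norm{\cdot}$ is submultiplicative, $\M$ is multiplicative,
  and $\M(g)\le\norm{g}_2\le\norm{g}$, see~\cite[Section~1.6]{BG}.
\item $|\disc g|\le d^d\M(g)^{2d-2}$ if $\deg g=d\ge1$ (Mahler~\cite{Ma}).
\item The product of all primes up to $X$ is at most $4^X$, and $\log4<1.4$.
\end{enumerate}
\end{fact}

\subsection{Resultants and discriminants}

\begin{lemma}\label{lem:res}
Let $Q\in\Z[x]$ be primitive and square-free of degree $d\ge1$, let $Z$ be the
set of its integral roots in $\Qb_p$, and let $P\in\Z[x]$ have degree $m$.
\begin{enumerate}
\item $|\Res(P,Q)|\le\norm{P}^d\M(Q)^m$.
\item $v(\Res(P,Q))\ge\sum_{z\in Z}v(P(z))$, with equality if $P$ is monic.
\item $v(\disc Q)\ge\sum v(z-z')$, summed over ordered pairs $z\ne z'$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is the leading coefficient of $Q$, then
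$\Res(P,Q)=\pm a^m\prod_{Q(z)=0}P(z)$. Reading this over the complex numbers
gives~(1). Gauss's lemma yields $v(a)=-\sum_z\min(0,v(z))$, where $z$ runs
through all roots of $Q$ in $\Qb_p$. Hence
\begin{align*}
  v(\Res(P,Q))&=\sum_z\bigl(v(P(z))-m\min(0,v(z))\bigr),\\
  v(\disc Q)&=\sum_{z\ne z'}\bigl(v(z-z')-\min(0,v(z))-\min(0,v(z'))\bigr).
\end{align*}
All summands are non-negative. If $P$ is monic, those in the first sum with
$z\notin Z$ vanish.
\end{proof}

\section{The potential of a union of residue classes}\label{sec:potential}

Fix $p\in S$. For $z\in\Qb_p$ and real $s\ge0$, the set
\[
  B(z,s)=\{t\in R\mid v(z-t)>s\}
\]
is either empty or a residue class modulo $\mm^{\lfloor es\rfloor+1}$. If
$A\subseteq R$ is finite and $z$ is integral, then $\prod_{a\in A}(z-a)$ has
valuation $\int_0^\infty|A\cap B(z,s)|\,ds$. This suggests the next definition.

\begin{definition}
A set $E\subseteq R$ is \emph{admissible} if it is a non-empty finite union of
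residue classes and is stable under $\operatorname{Gal}(L_p/\Q_p)$. With
$\mu(B)=\sigma(B\cap E)/\sigma(E)$, the \emph{potential} of $E$ is
\[
  U(z)=\int_0^\infty\mu(B(z,s))\,ds
      =\frac1{\sigma(E)}\int_E\max(0,v(z-t))\,d\sigma(t)\qquad(z\in\Qb_p).
\]
The potential of $R$ itself is denoted by $W$. We also put
\[
  \gamma=\frac1{e(q-1)},\qquad
  \delta(z)=\sup_{t\in R}\max(0,v(z-t)),\qquad
  \theta(z)=\min(1,e\,\delta(z)).
\]
\end{definition}

The functions $U$, $W$ and $\theta$ vanish at non-integral elements, and
$c=\sum_p\gamma_p\log p$.

\begin{lemma}\label{lem:potential}
Let $E$ be admissible with potential $U$, and $z\in\Qb_p$.
\begin{enumerate}
\item $W(z)\le\gamma$, with equality if and only if $z\in R$.
\item $W(z)\le\frac{\theta(z)}{eq}+\frac1{eq(q-1)}$.
\item $U(z)\le W(z)/\sigma(E)$, and $U(z)=0$ if $B(z,0)\cap E=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W(z)=\int_0^{\delta(z)}q^{-\lfloor es\rfloor-1}\,ds$, and the same
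integral over $[0,\infty)$ equals $\gamma$. Since $R$ is compact,
$\delta(z)=\infty$ if and only if $z\in R$. This proves~(1). Splitting the
integral at $s=1/e$ gives~(2), and~(3) follows from the definition.
\end{proof}

\begin{remark}
If $E$ is a union of residue classes modulo $\mm$, its potential is equalized.
It has the constant value $\gamma/\sigma(E)$ on $E$ and vanishes on the other
classes modulo $\mm$. Borrowing the word from~\cite{FNR}, we call these other
classes \emph{poor}.
\end{remark}

\section{Split polynomials with nearly balanced roots}\label{sec:balanced}

Complete residue systems are the simplest balanced sets of~\cite{FNR}. We need
similar root sets inside $E$ that are stable under the Galois group and whose
elements are not too close to each other.

\begin{lemma}\label{lem:balanced}
Let $E$ be admissible with potential $U$, and $0\ne Q\in\Z[x]$. For every
multiple $n\ge2$ of $[L_p:\Q_p]$ there is a set $A\subseteq E$ of $n$ elements
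such that $F=\prod_{a\in A}(x-a)$ lies in $\Z_p[x]$ and
\begin{enumerate}
\item $v(F(z))\ge nU(z)-O(\log n)$ for all integral $z\in\Qb_p$,
\item $v(F(z))\le nU(z)+O(\log n)$ for all integral roots $z$ of $Q$,
\item $v(F'(a))\le nU(a)+O(\log n)$ and $v(a-a')=O(\log n)$ for $a\ne a'$
  in $A$.
\end{enumerate}
The implied constants depend only on $L_p$, $E$ and $Q$.
\end{lemma}

\begin{proof}
Put $\nu=[L_p:\Q_p]$ and $k=n/\nu$. Choose a uniformizer $\pi$ and
representatives $d_0=0,d_1,\dots,d_{q-1}$ of $R/\mm$. For an integer
$j=\sum_i j_iq^i$ written in base $q$, let $\xi_j=\sum_i d_{j_i}\pi^i$. Write
$E$ as a disjoint union of classes $t_i+\mm^{r_0}$ with $0\le i<N$, and put
\[
  a_i=t_{i\bmod N}+\pi^{r_0}\xi_{\lfloor i/N\rfloor}\qquad(0\le i<k).
\]
If $r\ge r_0$ and $B\subseteq E$ is a class modulo $\mm^r$, then $a_i\in B$
exactly when $i$ lies in a certain class modulo $Nq^{r-r_0}=1/\mu(B)$. A class
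modulo a lower power of $\mm$ meets $E$ in at most $N$ classes modulo
$\mm^{r_0}$. Therefore every residue class $B$ satisfies
\begin{equation}\label{eq:discrepancy}
  \bigl|\#\{i\mid a_i\in B\}-k\mu(B)\bigr|\le N.
\end{equation}
Let $r_1=r_0+\lceil\log_2n\rceil$. For a class modulo $\mm^{r_1}$, both terms
on the left are at most $1$. Hence~\eqref{eq:discrepancy} remains true for all
$B$ if we move each $a_i$ within its class modulo $\mm^{r_1}$.

Let $0\ne\omega\in R$ generate $L_p$ over $\Q_p$, and put $J=n+\deg Q$. For
$i=0,1,\dots,k-1$ in turn, we replace $a_i$ by $a_i+jp^{r_1}\omega$ with a
suitable $j\in\{0,\dots,J\}$. To choose $j$, consider the differences
\[
  a_i-\tau a_i\ \ (\tau\ne1),\qquad
  a_i-\tau a_{i'}\ \ (i'<i),\qquad
  a_i-z\ \ (Q(z)=0),
\]
where $\tau\in\operatorname{Gal}(L_p/\Q_p)$. There are at most $J$ of them.
Each is an affine function of $j$ with slope $p^{r_1}(\omega-\tau\omega)$ or
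$p^{r_1}\omega$. These slopes have valuation at most $r_1+C_0$, where $C_0\ge0$
depends only on $\omega$. So each difference has valuation greater than
$\rho=r_1+C_0+\log_2J$ for at most one $j$. We choose $j$ such that all of them
have valuation at most $\rho$. Note that $\log_2 n\le\rho=O(\log n)$.

Let $A$ consist of all $\tau a_i$. Automorphisms of $\Qb_p$ over $\Q_p$
preserve $v$ and permute the roots of $Q$. Thus $|A|=n$, $F\in\Z_p[x]$, and
\begin{equation}\label{eq:separation}
  v(a-a')\le\rho,\qquad v(a-z)\le\rho
  \qquad(a\ne a'\in A,\ Q(z)=0).
\end{equation}
As $\mu$ is Galois invariant, \eqref{eq:discrepancy} shows that $|A\cap B|$
differs from $n\mu(B)$ by at most $\nu N$. Moreover,
$\mu(B(z,s))\le2^{-s}/\sigma(E)$, so
$n\int_\rho^\infty\mu(B(z,s))\,ds=O(1)$. For all integral $z$ we obtain
\[
  \sum_{a\in A}\min(v(z-a),\rho)=\int_0^\rho|A\cap B(z,s)|\,ds
  =nU(z)+O(\log n).
\]
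Together with~\eqref{eq:separation}, this gives all three assertions.
\end{proof}

\begin{lemma}\label{lem:split}
Let $A\subseteq R$ be finite, $F=\prod_{a\in A}(x-a)$, and let $\rho\in\R$
satisfy $v(a-a')\le\rho$ for all $a\ne a'$ in $A$. If $f\in L_p[x]$ is monic of
degree $|A|$ and $v(f(a))>v(F'(a))+\rho$ for all $a\in A$, then $f$ splits
over $L_p$.
\end{lemma}

\begin{proof}
Put $w_a=f(a)/F'(a)$, so that $v(w_a)>\rho$. Fix $a\in A$. Lagrange
interpolation of $f-F$ gives
\[
  f(x)=\frac{F(x)}{x-a}\bigl((x-a)\psi(x)+w_a\bigr),\qquad
  \psi(x)=1+\sum_{a'\ne a}\frac{w_{a'}}{x-a'}.
\]
On the disc $\{x\in L_p\mid v(x-a)>\rho\}$ we have $v(x-a')\le\rho$ for
$a'\ne a$. Hence $\psi$ takes unit values there, and
$v(\psi(x)-\psi(x'))\ge v(x-x')-\rho$. It follows that
$x\mapsto a-w_a/\psi(x)$ is a contraction of the disc. Its fixed point is a
root of $f$. The discs around different elements of $A$ are disjoint.
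\end{proof}

\begin{convention}\label{conv:E}
For the rest of this section and in the next, we fix an admissible set $E_p$
with potential $U_p$ for each $p\in S$. We also fix a prime $\ell\notin S$ and
a common multiple $\nu\ge2$ of the degrees $[L_p:\Q_p]$. Implied constants may
depend on all of these data and on any fixed polynomial $Q$.
\end{convention}

\begin{proposition}\label{prop:model}
Let $0\ne Q\in\Z[x]$. There is a constant $C>0$ and, for every positive
multiple $n$ of $\nu$, a monic $G_n\in\Z[x]$ of degree $n$ with
$G_n\equiv x^n+\ell\pmod{\ell^2}$, such that the following hold for all
$p\in S$.
\begin{enumerate}
\item $v_p(G_n(z))\ge nU_p(z)-C\log n$ for all integral $z\in\Qb_p$.
\item $v_p(G_n(z))\le nU_p(z)+C\log n$ for all integral roots $z$ of $Q$.
\item If $g\in\Z[x]$ has degree less than $n$ and
  $v_p(g(z))\ge nU_p(z)+C\log n$ for all $z\in R_p$, then $G_n+g$ splits
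  over $L_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_p$ be given by Lemma~\ref{lem:balanced}, and let $C$ exceed twice each
of the constants implied there. By the Chinese remainder theorem we can choose
$G_n$ with the required residue modulo $\ell^2$ and with
$G_n\equiv F_p\pmod{p^k}$ for all $p\in S$, where $k>n\sup U_p+C\log n$.
Then~(1) and~(2) carry over from $F_p$. In~(3), every root $a$ of $F_p$
satisfies $v_p((G_n+g)(a))\ge nU_p(a)+C\log n$, and Lemma~\ref{lem:split}
applies.
\end{proof}

\section{Constructing split polynomials of small height}\label{sec:construct}

The coefficients of $G_n$ may be very large. We reduce them by means of the
perturbations that Proposition~\ref{prop:model}(3) allows.

\subsection{The lattice of perturbations}

\begin{definition}
Let $V_n$ be the space of real polynomials of degree at most $n$, and
\[
  \I_n=\{u\in V_n\cap\Z[x]\mid v_p(u(z))\ge nU_p(z)
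  \text{ for all $p\in S$ and all integral }z\in\Qb_p\}.
\]
Put $\Gamma_p=\sup U_p$ and $\Gamma=\sum_p\Gamma_p\log p$. The \emph{excess} of
$\alpha\in\Qb$ is
\[
  \Delta(\alpha)=\sum_pU_p[\alpha]\log p-h(\alpha).
\]
\end{definition}

\begin{remark}\label{rem:lattice}
We have $\I_m\I_n\subseteq\I_{m+n}$. With $D=\prod_pp^{\lceil\Gamma_p\rceil}$
we also have $D^n(V_n\cap\Z[x])\subseteq\I_n$. So $\I_n$ is a full lattice in
$V_n$, and all prime factors of its index in $V_n\cap\Z[x]$ lie in $S$.

In the situation of Proposition~\ref{prop:model}, we write
$D_n=\prod_pp^{\lceil C\log n\rceil}$. Then $D_nG_n\in\I_n$ and
$\log D_n=O(\log n)$. We set $D_0=G_0=1$.
\end{remark}

\begin{lemma}\label{lem:minkowski}
If $H>\Gamma/2$, then for some $m\ge1$ there is $P\in\I_m$ of degree $m$ with
$\norm{P}\le\exp(mH)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:model} with $Q=1$, and let $m$ be large. For
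$0\le k\le m$, let $j$ be the largest multiple of $\nu$ with $j\le k$. The
polynomial
\[
  x^{k-j}D_jG_j\prod_pp^{\lceil(m-j)\Gamma_p\rceil}
\]
lies in $\I_m$. It has degree $k$ and leading coefficient
$\exp((m-k)\Gamma+O(\log m))$. The index of $\I_m$ in $V_m\cap\Z[x]$ is
therefore at most $\exp(\Gamma m(m+1)/2+O(m\log m))$. By Minkowski's theorem,
$\I_m$ contains some $P\ne0$ with $\norm{P}\le\exp(m\Gamma/2+O(\log m))$.
Multiplying $P$ by $x^{m-\deg P}$ preserves both its norm and its membership
in $\I_m$.
\end{proof}

\subsection{Approximation modulo a fixed polynomial}

\begin{definition}
A non-zero $Q\in\Z[x]$ is \emph{$H$-tame} if there is a constant $C_Q$ such
that, for all $n\ge0$, every $g\in V_n$ can be written as
\[
  g=u+r+Qw\quad\text{with}\quad
  u\in\I_n,\quad r\in V_n,\quad\norm{r}\le C_Q\exp(nH),\quad w\in\R[x].
\]
\end{definition}

\begin{lemma}\label{lem:tame}
If $\Delta(\alpha)<H$, then the minimal polynomial $Q$ of $\alpha$ is $H$-tame.
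\end{lemma}

\begin{proof}
Since each $\I_n$ is a full lattice, it suffices to treat large $n$. Let
$d=\deg Q$, let $k$ be the largest multiple of $\nu$ with $k+2d-2\le n$, and
put $l=k+d-1$. Take $G_k$ from Proposition~\ref{prop:model}, applied to this
$Q$. Consider the lattices
\[
  \Lambda_0=Q\cdot(V_{k-1}\cap\Z[x])
  \quad\text{and}\quad
  \Lambda=\I_l+\Lambda_0\subseteq V_l\cap\Z[x].
\]
With $N=D^{d-1}D_k$, the lattice $\Lambda$ contains the $l+1$ polynomials
$Nx^iG_k$ for $0\le i<d$ and $x^jQ$ for $0\le j<k$. By Sylvester's formula,
their determinant is $\pm N^d\Res(G_k,Q)$. The index of $\Lambda$ in
$V_l\cap\Z[x]$ divides this number and has all its prime factors in $S$. By
Lemma~\ref{lem:res}(2) and Proposition~\ref{prop:model}(2), it is at most
\[
  \exp\Bigl(kd\sum_pU_p[\alpha]\log p+O(\log n)\Bigr).
\]

Give $V_l$ the Euclidean norm $\norm{\cdot}_2$. Every monic $w\in\R[x]$
satisfies $\norm{Qw}_2\ge\M(Qw)\ge\M(Q)$. Applying Gram--Schmidt to
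$Q,xQ,\dots,x^{k-1}Q$, we see that $\Lambda_0$ has covolume at least
$\M(Q)^k=\exp(kd\,h(\alpha))$ in $QV_{k-1}$. By Gauss's lemma,
$\Lambda\cap QV_{k-1}=\Lambda_0$. So the orthogonal projection of $\Lambda$ to
the $d$-dimensional complement of $QV_{k-1}$ is a lattice of covolume at most
$\exp(kd\,\Delta(\alpha)+O(\log n))$. Since $n-k$ is bounded, Minkowski's
theorem yields $u_0\in\I_l$ whose projection $r_0$ is non-zero and satisfies
\[
  \norm{r_0}\le\exp(n\Delta(\alpha)+O(\log n)).
\]

Now $u_0\equiv r_0\pmod Q$, and $Q$ does not divide $u_0$. As $Q$ is
irreducible over $\Q$, the polynomials $u_0$ and $Q$ are coprime. Hence the
polynomials $D^{n-l}x^iu_0$ with $0\le i<d$ form a basis of $\R[x]/(Q)$. They
lie in $\I_n$ because $n-l\ge d-1$. Given $g\in V_n$, write
$g\equiv\sum_i y_iD^{n-l}x^iu_0\pmod Q$ with $y_i\in\R$, and put
\[
  u=\sum_i\lfloor y_i\rfloor D^{n-l}x^iu_0,\qquad
  r=\sum_i(y_i-\lfloor y_i\rfloor)D^{n-l}x^ir_0 .
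\]
Then $g\equiv u+r\pmod Q$ and $\norm{r}\le dD^{n-l}\norm{r_0}=O(\exp(nH))$.
\end{proof}

\begin{lemma}\label{lem:product}
Non-zero constants and products of $H$-tame polynomials are $H$-tame.
\end{lemma}

\begin{proof}
For constants take $u=r=0$. Let $Q_1$ and $Q_2$ be $H$-tame and $d=\deg Q_1$.
Write $g\in V_n$ as $u+r+Q_1w$. If $w\ne0$, then $n\ge d$ and $w\in V_{n-d}$,
so we can write $D^{-d}w=u'+r'+Q_2w'$ with $u'\in\I_{n-d}$ and
$\norm{r'}=O(\exp(nH))$. Since $D^dQ_1\in\I_d$,
\[
  g=(u+D^dQ_1u')+(r+D^dQ_1r')+Q_1Q_2\,D^dw'
\]
is a decomposition of the required kind.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let admissible sets $E_p$ be given for $p\in S$. Suppose that $H>\Gamma/2$ and
that $\Delta(\alpha)<H$ for all $\alpha\in\Qb$. Then
\[
  \lambda(\OL)\le H\qquad\text{and}\qquad
  \lambda(\OL^{\mathrm{tr}})\le H+\log2,
\]
where $\OL^{\mathrm{tr}}$ is the set of totally real elements of $\OL$.
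\end{theorem}

\begin{proof}
Let $\eta_n=\max_{g\in V_n}\min_{u\in\I_n}\norm{g-u}$. Take $P\in\I_m$ from
Lemma~\ref{lem:minkowski}. It is $H$-tame by Lemmas~\ref{lem:tame}
and~\ref{lem:product}. For $n\ge m$, write $g\in V_n$ as $u+r+Pw$ and
approximate $w\in V_{n-m}$ by an element of $\I_{n-m}$. Since
$P\I_{n-m}\subseteq\I_n$, we get
\[
  \eta_n\le C_P\exp(nH)+\exp(mH)\,\eta_{n-m}.
\]
By induction, $\eta_n=O((n+1)\exp(nH))$.

Let $n$ be a large multiple of $\nu$. Take $G_n$ from
Proposition~\ref{prop:model} with $Q=1$, and put $N=\ell^2DD_n$. For
$u\in\I_{n-1}$, the monic polynomial $f=G_n+Nu$ is Eisenstein at $\ell$, and it
splits over every $L_p$ by Proposition~\ref{prop:model}(3). Its roots are thus
elements of $\OL$ of degree $n$. Given a monic $T\in\R[x]$ of degree $n$, we
choose $u$ closest to $(T-G_n)/N$. Then
\[
  \norm{f-T}\le Y,\qquad\text{where}\quad
  Y=1+N\eta_{n-1}\le\exp(nH+O(\log n)).
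\]
For $T=x^n$ we obtain $\M(f)\le1+Y$. Letting $n\to\infty$ proves the first
assertion.

For the second, let $T_0$ be the monic Chebyshev polynomial of degree $n-1$. It
takes the values $\pm2^{2-n}$ with alternating signs at $n$ points of $[-1,1]$.
Choose $T=(x-1-2^nY)T_0$. At these points $|T|\ge4Y>|f-T|$, so $f$ has $n-1$
distinct roots in $[-1,1]$. The remaining root is then real. Comparing the
coefficients of $x^{n-1}$ in $f$ and $T$ shows that its absolute value is at
most $2^nY+Y+n$. This number also bounds $\M(f)$.
\end{proof}

\section{Choosing the poor residue classes}\label{sec:poor}

We now look for admissible sets for which no excess is much larger than $c/2$.
We go through the primes in the order of increasing $q_p$. Once an algebraic
number has collected too large a contribution, its residue classes are made
poor at the current prime and at all later ones. The discriminant shows that
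this happens to few numbers.

\begin{notation}
For $p\in S$ put
\[
  c_p=\frac{\log p}{e_p(q_p-1)},\qquad
  b_p=\frac{\log p}{e_pq_p},\qquad
  t_p=\sum_{p'\in S,\;q_{p'}>q_p}b_{p'},
\]
and let $b=\sum_pb_p$. For $X\ge1$ and $\alpha\in\Qb$ put
\[
  \Phi_X(\alpha)=\sum_{q_p\le X}b_p\,\theta_p[\alpha]-h(\alpha).
\]
\end{notation}

The numbers $q_p$ are pairwise distinct, and $b_p\le(\log3)/3<0.37$. The sum of
$\log p/(p(p-1))$ over all primes is $0.755\ldots$, so
\begin{equation}\label{eq:cb}
  0<c-b<1.
\end{equation}

The next lemma adapts the discriminant argument of~\cite{BZ} to numbers that
need not satisfy any splitting condition.

\begin{lemma}\label{lem:disc}
Let $A$ be a set of $k\ge1$ algebraic numbers that is closed under conjugation,
and $X\ge1$. Then
\[
  \frac1k\sum_{\alpha\in A}\Phi_X(\alpha)
  \le\frac12\sum_{q_p\le X}b_p+0.9+0.7\log^+\frac Xk .
\]
\end{lemma}

\begin{proof}
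Let $Q\in\Z[x]$ be primitive and square-free with root set $A$. Let $\bar h$
and $\bar\theta_p$ be the means of $h(\alpha)$ and $\theta_p[\alpha]$ over $A$.
Thus $\log\M(Q)=k\bar h$, and $\bar\theta_p$ is the mean of $\theta_p$ over the
roots of $Q$ in $\Qb_p$.

Fix $p\in S$. For $0\le s<1/e$, let $N(s)$ be the number of roots $z$ with
$\delta(z)>s$. These roots are integral, and for each of them $B(z,s)$ is one
of the $q$ classes modulo $\mm$. Two roots with the same class satisfy
$v(z-z')>s$. So at least $N(s)^2/q-N(s)$ ordered pairs of distinct integral
roots satisfy this inequality. Since $\int_0^{1/e}N(s)\,ds=k\bar\theta/e$,
Lemma~\ref{lem:res}(3) and the Cauchy--Schwarz inequality give
\[
  \frac{v(\disc Q)}{k^2}\ge\frac{\bar\theta^2}{eq}-\frac{\bar\theta}{ek}
  \ge\frac{2\bar\theta-1}{eq}-\frac1k .
\]
The outer inequality also holds with $1/q$ in place of $1/k$, because its
right-hand side is then at most $0$. On the other hand, Fact~\ref{fact}(2)
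gives $k^{-2}\log|\disc Q|\le2\bar h+0.4$. As $\disc Q$ is a non-zero integer,
it follows that
\[
  \sum_{q_p\le X}(2\bar\theta_p-1)b_p
  \le2\bar h+0.4+\sum_{q_p\le X}\frac{\log p}{\max(k,q_p)}.
\]
By Fact~\ref{fact}(3), $\Theta(y)=\sum_{q_p\le y}\log p$ is at most $1.4y$. If
$k>X$, the last sum is therefore at most $1.4$. If $k\le X$, it equals
\[
  \frac{\Theta(X)}X+\int_k^X\frac{\Theta(y)}{y^2}\,dy
  \le1.4\Bigl(1+\log\frac Xk\Bigr).
\]
Rearranging and dividing by $2$ completes the proof.
\end{proof}

\begin{definition}
For $p\in S$, the \emph{exceptional set at $p$} is
\[
  A_p=\{\alpha\in\Qb\mid\Phi_{q_p}(\alpha)>b/2+2\}.
\]
\end{definition}

\begin{lemma}\label{lem:few}
The set $A_p$ is finite, and $|A_p|\le\frac14q_p\exp(-t_p/2)$.
\end{lemma}

\begin{proof}
The set $A_p$ is closed under conjugation. Let $A\subseteq A_p$ be closed under
conjugation and of finite size $k\ge1$. Lemma~\ref{lem:disc} with $X=q_p$ gives
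\[
  \frac b2+2<\frac{b-t_p}2+0.9+0.7\log^+\frac{q_p}k .
\]
Hence $\log(q_p/k)>(1.1+t_p/2)/0.7>\log4+t_p/2$.
\end{proof}

The proportion of classes to be made poor thus decays exponentially with $t_p$.
It is this decay that keeps the total cost bounded.

\begin{proposition}\label{prop:choice}
There are admissible sets $E_p$ such that $\Gamma\le c+1.2$ and
$\Delta(\alpha)\le c/2+3.7$ for all $\alpha\in\Qb$.
\end{proposition}

\begin{proof}
Let $Z_p\subseteq\Qb_p$ be the set of roots of the minimal polynomials of the
elements of $A_p$, so that $|Z_p|=|A_p|$. Define
\[
  E_p=R_p\setminus\bigcup_{z\in Z_p}B(z,0).
\]
This set is Galois stable and omits at most $|A_p|$ classes modulo $\mm_p$. By
Lemma~\ref{lem:few}, $\sigma_p(E_p)\ge1-\frac14\exp(-t_p/2)\ge\frac34$, so
$E_p$ is admissible. Lemma~\ref{lem:potential} shows that $U_p[\alpha]=0$ for
$\alpha\in A_p$, and that on all of $\Qb_p$
\begin{equation}\label{eq:Ubound}
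  U_p\log p\le b_p\theta_p+(c_p-b_p)+\varepsilon_p,
  \qquad\text{where}\quad\varepsilon_p=\tfrac13c_p\exp(-t_p/2).
\end{equation}
The intervals $[t_p,t_p+b_p]$ do not overlap and have length less than $0.37$.
Hence
\[
  \sum_pb_p\exp(-t_p/2)\le\exp(0.185)\int_0^\infty\exp(-y/2)\,dy<2.5.
\]
By~\eqref{eq:cb}, $\sum_p\varepsilon_p<3.5/3<1.2$. Since $\theta_p\le1$, this
proves $\Gamma\le c+1.2$.

Let $\alpha\in\Qb$. If $\alpha$ lies in every $A_p$, then $\Delta(\alpha)\le0$.
Otherwise, let $X$ be the largest $q_p$ with $\alpha\notin A_p$. Then
$\Phi_X(\alpha)\le b/2+2$, and $U_p[\alpha]=0$ whenever $q_p>X$.
Summing~\eqref{eq:Ubound} over the primes with $q_p\le X$, we obtain
\[
  \Delta(\alpha)\le\Phi_X(\alpha)+(c-b)+1.2
  \le\frac c2+\frac{c-b}2+3.2\le\frac c2+3.7.\qedhere
\]
\end{proof}

\section{The limit inferior of the height}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $S$ be a non-empty finite set of primes and, for $p\in S$, let $L_p$ be a
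finite Galois extension of $\Q_p$. With $L$ and $c$ as in
Convention~\ref{conv},
\[
  \frac c2-1\le\lambda(L)\le\lambda(\OL)\le\frac c2+4 .
\]
Moreover, $L$ contains infinitely many totally real algebraic integers of
height less than $c/2+5$.
\end{theorem}

\begin{proof}
The sets of Proposition~\ref{prop:choice} satisfy the hypotheses of
Theorem~\ref{thm:criterion} with $H=c/2+4$. This gives the upper bound and,
since $\log2<1$, the last assertion. The lower bound is that of Bombieri and
Zannier in~\eqref{eq:known}, which falls short of $c/2$ by
$\sum_p\log p/(e_p(q_p^2-1))\le c-b<1$.
\end{proof}

Theorem~\ref{thm:main} contradicts the equality $\lambda(\OL)=c$ whenever
$c>8$. To cover small $c$ as well, we empty a few very small residue classes
at a single prime.

\begin{theorem}\label{thm:strict}
For every non-empty finite $S$ and every choice of the fields $L_p$,
\[
  \lambda(\OL)<c.
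\]
\end{theorem}

\begin{proof}
First take $E_p=R_p$ for all $p$, so that $\Gamma=c$.
Lemma~\ref{lem:minkowski} provides $P\in\I_m$ of degree $m$ with
$\norm{P}\le\exp(2cm/3)$. If $P(\alpha)\ne0$, the resultant of $P$ and the
minimal polynomial of $\alpha$ is a non-zero integer. By
Lemma~\ref{lem:res}(1) and~(2),
\begin{equation}\label{eq:gap}
  \sum_pW_p[\alpha]\log p-h(\alpha)\le\frac{2c}3
  \qquad\text{whenever }P(\alpha)\ne0.
\end{equation}

Now fix one $p\in S$ and let $Z$ be the set of roots of $P$ in $\Qb_p$. For a
large integer $r$, replace $E_p$ by the admissible set
\[
  E=R\setminus\bigcup_{z\in Z\cap R}(z+\mm^r).
\]
Then $\sigma(E)\ge1-mq^{-r}$, so the potential of $E$ satisfies $U\le W+o(1)$
uniformly as $r\to\infty$. For $z\in Z\setminus R$ we have $W(z)<\gamma$, and
hence $U(z)<\gamma$ for large $r$. For $z\in Z\cap R$, the class $z+\mm^r$
contributes at least $q^{-r}r/e$ to the integral $W(z)=\gamma$. Therefore
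\[
  U(z)\le\frac{\gamma-q^{-r}r/e}{1-mq^{-r}}<\gamma
\]
for large $r$, since eventually $r>em\gamma$.

For large $r$, the new sets thus give $\Delta(\alpha)<c$ for the finitely many
roots $\alpha$ of $P$. By~\eqref{eq:gap} they give $\Delta(\alpha)\le5c/6$ for
all other $\alpha$, and also $\Gamma/2\le5c/6$. So
Theorem~\ref{thm:criterion} applies with some $H<c$.
\end{proof}

\section{Applications to pairs of primes and to fixed divisors}

In this section, $L_p=\Q_p$ for all $p\in S$. We first show that a second
splitting condition comes almost for free. The comparison with $x^p-x$ in the
proof is the device behind Pottmeyer's bound~\cite{Po}.

\begin{corollary}\label{cor:two}
There is an absolute constant $C$ such that, for $S=\{p,p'\}$ with $p<p'$,
\[
  \frac{\log p-\log2}p\le\lambda(\OL)\le\frac{\log p+C}p .
\]
In particular, $\lambda(\OL)/c\to1/2$ for consecutive primes $p$, $p'$ as
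$p\to\infty$.
\end{corollary}

\begin{proof}
Every integral $z\in\Qb_p$ satisfies $v_p(z^p-z)\ge\theta_p(z)$. By
Lemma~\ref{lem:res},
\begin{equation}\label{eq:frob}
  \theta_p[\alpha]\log p\le p\,h(\alpha)+\log2\qquad\text{if }\alpha^p\ne\alpha,
\end{equation}
and likewise for $p'$. As $\theta_p[\alpha]=1$ on $\OL$, the lower bound
follows.

Let $g=\gcd(p-1,p'-1)$ and $k=p'-1-g$. Since $g$ divides $p'-p$ and is a proper
divisor of $p'-1$, we have $k\ge p-1$ and $p'\le2k+1$. Let $E_p=\Z_p$, and let
$E_{p'}$ be the union of the $k$ classes modulo $p'$ that contain no root of
$x^{g+1}-x$. Lemma~\ref{lem:potential} gives
\[
  U_p\log p\le\frac{\theta_p\log p+1}p,\qquad
  U_{p'}\log p'\le\frac{\theta_{p'}\log p'+1}k .
\]
Since $(\log(2k+1)+1)/k$ decreases with $k$, both expressions are at most
$(\log p+C_1)/p$ with an absolute constant $C_1$. Hence so is $\Gamma/2$.

If $\alpha^p\ne\alpha$, then $U_p[\alpha]\log p\le h(\alpha)+2/p$
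by~\eqref{eq:frob}. If $\alpha^p=\alpha$ and $\alpha^{p'}\ne\alpha$, then
$h(\alpha)=0$, and~\eqref{eq:frob} for $p'$ gives
$U_{p'}[\alpha]\log p'\le2/k\le4/p$. In the remaining case
$\alpha^{g+1}=\alpha$, so $U_{p'}[\alpha]=0$. Thus
$\Delta(\alpha)\le(\log p+C_1+4)/p$ for all $\alpha$, and
Theorem~\ref{thm:criterion} gives the upper bound. The last assertion follows
because $p'/p\to1$ for consecutive primes.
\end{proof}

Finally, we return to integer-valued polynomials. For $0\ne P\in\Z[x]$, let
$\mathrm d_S(P)$ be the largest integer composed of primes of $S$ for which
$P/\mathrm d_S(P)$ is integer-valued. The fixed divisor of a primitive
polynomial of degree $m$ divides $m!$, which gives
$\mathrm d_S(P)\le\norm{P}\exp(c\deg P)$. Up to an additive constant, the
coefficient $c$ can be halved, and no more.

\begin{corollary}
As $P$ runs through the non-constant polynomials in $\Z[x]$,
\[
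  \frac c2\le\sup_P\frac1{\deg P}\log\frac{\mathrm d_S(P)}{\norm{P}}
  \le\frac c2+4 .
\]
\end{corollary}

\begin{proof}
By continuity, $\mathrm d_S(P)$ divides $P(z)$ in $\Z_p$ for all $z\in\Z_p$ and
$p\in S$. For $\alpha\in\OL$ with $P(\alpha)\ne0$, Lemma~\ref{lem:res}
therefore gives $\log\mathrm d_S(P)\le\log\norm{P}+h(\alpha)\deg P$. The upper
bound now follows from Theorem~\ref{thm:main}.

For the lower bound, take $E_p=\Z_p$ and any $H>c/2$ in
Lemma~\ref{lem:minkowski}. The resulting polynomial $P$ of degree $m$ satisfies
$\mathrm d_S(P)\ge\exp(mc)$ and $\norm{P}\le\exp(mH)$.
\end{proof}

\end{document}
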